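\documentclass[onecolumn,secnumarabic,amsmath,amssymb,nobibnotes,aps,pre]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{All near-field limits of the generalized Darboux transformation and vector rogue waves of infinite order for the Manakov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine all near-field limits, as $N\to\infty$ with arbitrary free parameters, of the $N$th-order Darboux solutions of the focusing $n$-component Manakov system. The limits are parametrized by band-limited unit vector functions, and the mass of a limit equals the bandwidth of its function. We then prove that their initial profiles are exactly the soliton-free $H^1$ functions with zero energy and mass at most one. As an application, we obtain rogue waves of infinite order with $n$ linearly independent components. Explicit rational rogue waves approach them at the rate $N^{-2}$, and their mass matrix is found in closed form.
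\end{abstract}
\maketitle

\section{Introduction}

A nonlinear dispersive medium can concentrate the energy of a nearly uniform wave train into a tall and short-lived pulse. Such rogue waves are studied in hydrodynamics, optics and Bose--Einstein condensates. Their standard model is Peregrine's rational solution of the nonlinear Schr\"odinger equation (NLSE) \cite{Per}. It is the first member of a hierarchy whose height grows linearly with the order $N$ \cite{AAS}.

The hierarchy can be generated by the generalized Darboux transformation (DT) of Guo, Ling and Liu \cite{GLL}, which repeats a Darboux step at a single spectral parameter. We study this transformation for the Manakov system
\begin{equation}\label{nls}
iq_t+\tfrac12q_{xx}+|q|^2q=0,\qquad q(x,t)\in\C^n .
\end{equation}
For $n=2$, Mukam, Kuetche and Bouetou \cite{MKB} wrote down the $N$th-order recursion and examined its first three orders, with proportional components. They observed that the profiles depend strongly on the free parameters. Rogue waves with non-proportional components are constructed in \cite{BDCW,LGZ,ZLY,ZHFW}. Their patterns for fixed order and large parameters are described in \cite{YY,ZHFW}.

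Less is known when the order itself is large. For $n=1$, Bilman, Ling and Miller \cite{BLM} proved that the rescaled fundamental rogue waves converge to a Painlev\'e-III solution, also found by Suleimanov \cite{Sul}. This \emph{rogue wave of infinite order} belongs to a family that has one real parameter up to symmetries \cite{BB,BM24}. Bilman and Miller \cite{BM22} obtained the same family by repeating identical Darboux steps on an arbitrary seed, and it also arises from random multisolitons \cite{GMM}. Bilman, Laurens and Miller \cite{BLaM} recently showed that its members have zero energy and that their perturbation determinant is a singular inner function. For $n=2$, Ling and Zhang \cite{LZ} obtained an infinite-order limit, but both of its components are multiples of the scalar solution.

These works treat special choices of the free parameters. Our aim is to allow all choices, for every $n$. We prove three results.
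\begin{itemize}
\item The set of limits is infinite-dimensional, and it does not depend on the seed, the spectral parameter or the multi-order. We parametrize it explicitly (Theorem~\ref{th1}).
\item A soliton-free $H^1$ profile has nonnegative energy, and the energy vanishes exactly for these limits and their rescalings (Theorem~\ref{th2}). This supplies a converse to the zero-energy result of \cite{BLaM}, and is of interest already for $n=1$.
\item Explicit rational rogue waves converge to limits that are not a scalar solution times a constant vector (Theorem~\ref{th3}). To our knowledge, no such limit was known.
\end{itemize}

Section 2 recalls the generalized DT, passes to the limit and classifies the limits. Section 3 treats the rational rogue waves, and Section 4 concludes. Two lemmas on polynomials are proved in the Appendix.

\section{Generalized Darboux transformation}

Let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$, and identify $\C^n$ with $e_0^\perp$. Put $P=e_0e_0^\dagger$, $J=I-P$, $\sigma=P-J$ and $Q=qe_0^\dagger-e_0q^\dagger$. Equation (\ref{nls}) is the compatibility condition of the Lax pair
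\begin{equation}\label{lax}
R_x=UR,\quad R_t=VR,\qquad U=i\lambda P+Q,\quad V=\tfrac{\lambda}{2}U-\tfrac i2\sigma(Q_x-Q^2).
\end{equation}
We write $g^\#(\lambda)=g(\bar\lambda)^\dagger$, so that $U^\#=-U$ and $V^\#=-V$. The fundamental solution equal to $I$ at $x=t=0$ is entire in $\lambda$ and satisfies $\Phi^{-1}=\Phi^\#$.

Fix $\lambda_1$ with $\eta=\im\lambda_1>0$, and let $b=(\lambda-\lambda_1)/(\lambda-\bar\lambda_1)$. Let $\Pi$ be the orthogonal projector onto the span of some independent solutions of (\ref{lax}) at $\lambda_1$. The classical DT \cite{TU} states that $q+2\eta J\Pi e_0$ solves (\ref{nls}), and that $I+(b-1)\Pi$ maps solutions of the old Lax pair to solutions of the new one.

\medskip
1. \emph{The $N$th step of the transformation.}

Let $q[0]$ be a smooth solution on $\R^2$, with fundamental solution $\Phi_0$. A \emph{multi-order} is a matrix $\mathbf N=\operatorname{diag}(N_0,\dots,N_n)$ of integers with $\min N_j=0$ and $\max N_j=N$. The \emph{free parameters} are the Taylor coefficients of a matrix $C(\lambda)$ that is analytic and invertible at $\lambda_1$.

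Set $Y_0=\Phi_0C$. For $k=1,\dots,N$, let $I_k$ be the diagonal projector onto the indices $j$ with $N_j\ge k$. Let $\Pi_k$ be the orthogonal projector onto the range of $Y_{k-1}(\lambda_1)I_k$, and define
\begin{equation}\label{rec}
T[k]=I+(b-1)\Pi_k,\qquad Y_k=T[k]\,Y_{k-1}\,b^{-I_k},\qquad q[k]=q[k-1]+2\eta J\Pi_ke_0 .
\end{equation}
The columns that are divided by $b$ vanish at $\lambda_1$, and $\det Y_k=\det Y_{k-1}$. Hence $Y_k$ is analytic and invertible at $\lambda_1$, it solves the Lax pair of $q[k]$, and the recursion continues. The single-eigenfunction recursion of \cite{GLL,MKB} is the case $\mathbf N=\operatorname{diag}(0,\dots,0,N)$.

With $D=T[N]\cdots T[1]$, the fundamental solution of $q[N]$ is
\begin{equation}\label{phiN}
\Phi_N(\lambda;x,t)=D(\lambda;x,t)\,\Phi_0(\lambda;x,t)\,D(\lambda;0,0)^{-1}.
\end{equation}
The matrix $D(\lambda;0,0)$ is characterized by the following property.
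\begin{quote}
(U) It is a polynomial in $b$, unitary for $|b|=1$ and equal to $I$ at $b=1$, such that $DCb^{-\mathbf N}$ is analytic and invertible at $\lambda_1$.
\end{quote}
Indeed, if $\tilde D$ also satisfies (U), then $\tilde DD^{-1}$ and its inverse $(\tilde DD^{-1})^\#$ are Laurent polynomials in $b$ without a pole at $0$. They are therefore constant, and equal to $I$.

\medskip
2. \emph{Band-limited unit vectors.}

Let $g(w)\not\equiv0$ be a scalar or vector entire function of exponential type that is bounded on $\R$. Its spectrum is the support of its Fourier transform, with the convention that $e^{i\nu w}$ has spectrum $\{\nu\}$. Let $[\alpha(g),\beta(g)]$ be the smallest interval containing the spectrum. By the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems \cite{Boas}, the spectrum lies in $[\alpha,\beta]$ if and only if
\begin{equation}\label{pw}
|g(w)|\le c\,\max\big(e^{-\alpha\im w},e^{-\beta\im w}\big),\qquad w\in\C,
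\end{equation}
for some $c$. One can then take $c=\sup_\R|g|$. Define
\[
\mathcal F=\{f:\C\to\C^{n+1}\ \text{entire of exponential type},\quad f(0)=e_0,\quad |f(w)|=1\ \text{for } w\in\R\}.
\]
We call $\ell(f)=\beta(f)-\alpha(f)$ the \emph{bandwidth} of $f$. By Montel's theorem, the members of $\mathcal F$ with spectrum in a fixed bounded interval form a compact set for locally uniform convergence. We will also use that a scalar entire $g$ of exponential type with $gg^\#=1$ and $g(0)=1$ equals $e^{icw}$ with $c$ real. This follows from Hadamard's factorization theorem.

\begin{lemma}\label{lem1}
Let $F(\cdot;X)\in\mathcal F$ depend continuously on $X\in\R$, with spectra in a fixed bounded interval. Suppose that
\begin{equation}\label{flow}
F_X=\big(iw^{-1}J+Q\big)F,\qquad w\ne0,
\end{equation}
where $Q$ is built from a continuous potential $\psi(X)$. Then $\psi=-iJF_w(0;X)$, and $F$ and $\psi$ are determined by $f=F(\cdot;0)$.
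\end{lemma}

\noindent\emph{Proof.} Integrate (\ref{flow}) in $X$ and let $w\to0$. Since $F(0;X)=e_0$, this gives the formula for $\psi$. Now take the best constant $c$ in (\ref{pw}) as a norm. By the maximum principle, the maps $g\mapsto g'(0)$ and $g\mapsto(g-g(0))/w$ are bounded in this norm. The right side of (\ref{flow}) is thus a Lipschitz function of $F$ on the set considered, and Gronwall's inequality gives uniqueness. \hfill$\square$

\medskip
If this $\psi$ is the profile at $\tau=0$ of a real-analytic solution $\Psi(X,\tau)$ of (\ref{nls}), we write $\Psi=\Psi_f$. Such a solution is unique, since (\ref{nls}) determines its $\tau$-derivatives. Its existence for all $f\in\mathcal F$ is proved in step 4. By (\ref{flow}), multiplying $f$ by $e^{icw}$ does not change $\Psi_f$. Replacing $f(w)$ by $f(cw)$ with $c>0$ gives $c\Psi_f(cX,c^2\tau)$.

\medskip
3. \emph{The limit $N\to\infty$.}

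Let $\mathbf N$ and $C$ depend on $N$ in any way. Put $\kappa=2\eta N$, $w=-1/\Lambda$, $\theta=\Lambda X+\Lambda^2\tau/2$ and
\begin{equation}\label{scale}
\Psi_N(X,\tau)=\kappa^{-1}q[N](X/\kappa,\tau/\kappa^2),\qquad \Theta_N(w;X,\tau)=D(\kappa\Lambda;X/\kappa,\tau/\kappa^2).
\end{equation}
We express $\Phi_0$ and $\Phi_N$ in the same variables. Then
\[
b=\frac{\kappa+\lambda_1w}{\kappa+\bar\lambda_1w},\qquad b^N\to e^{iw},\qquad \|\Theta_N^{\pm1}\|\le\max(1,|b|^{\pm N}).
\]
For each $(X,\tau)$, the sequence $\Theta_N$ is therefore a normal family. Its limits are entire in $w$, unitary on $\R$, equal to $I$ at $w=0$, and have spectrum in $[0,1]$.

Pass to a subsequence along which $\Theta_N(\cdot;0,0)\to\Theta_0$. The rescaled seed tends to zero in $C^\infty_{\rm loc}$, so $\Phi_0\to e^{i\theta P}$. By (\ref{phiN}),
\begin{equation}\label{GN}
G_N:=\Theta_N^{-1}\Phi_N=\Phi_0\,\Theta_N(\cdot;0,0)^{-1}\longrightarrow G:=e^{i\theta P}\Theta_0^{-1},
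\end{equation}
locally uniformly for $\Lambda\neq0$ and $(X,\tau)\in\R^2$, together with all $(X,\tau)$-derivatives.

As in \cite{BLM,BM22}, we read (\ref{GN}) as a factorization problem on the circle $|\Lambda|=1$. Call $G=\Theta^{-1}\Phi$ \emph{canonical} if $\Theta^{\pm1}$ is analytic outside the circle with $\Theta|_{\Lambda=\infty}=I$, and $\Phi^{\pm1}$ is analytic inside. We use the following standard consequence of Liouville's theorem and the inverse function theorem \cite{CG}.
\begin{quote}
(B) In the Wiener algebra of the circle, the matrices with a canonical factorization form an open set. On this set the factors are unique and depend analytically on the matrix.
\end{quote}

Fix $(X,\tau)$, and take a further subsequence with $\Theta_N\to\Theta$. Then $\Phi_N^{\pm1}$ converges on every circle centred at $0$, hence on $\C$. So $G$ has a canonical factorization at every real $(X,\tau)$:
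\begin{equation}\label{fact}
\Theta(w;X,\tau)\,e^{i\theta P}=\Phi(\Lambda;X,\tau)\,\Theta_0(w),
\end{equation}
with $\Theta$ entire in $w$ and $\Phi$ entire in $\Lambda$. By (B), the factors are real-analytic in $(X,\tau)$. Also by (B), they are the limits in $C^\infty_{\rm loc}$ of $\Theta_N$ and $\Phi_N$ along the original subsequence.

Formula (\ref{rec}) gives $\Psi_N=-iJ\,\partial_w\Theta_N|_{w=0}\,e_0+\kappa^{-1}q[0]$. Hence $\Psi_N$ converges in $C^\infty_{\rm loc}$ to a real-analytic solution $\Psi$ of (\ref{nls}), whose fundamental solution is $\Phi$. Put $f=\Theta_0e_0$. The vector
\begin{equation}\label{Fdef}
F=\Theta e_0=e^{-i\theta}\Phi f
\end{equation}
lies in $\mathcal F$ and satisfies (\ref{flow}). Thus $\Psi=\Psi_f$, with $\ell(f)\le1$.

\medskip
4. \emph{Every band-limited unit vector is reached.}

The following lemmas are proved in the Appendix.

\begin{lemma}\label{lem2}
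Let $f\in\mathcal F$ have $\alpha(f)=0$ and $\beta(f)=1$. There are vector polynomials $p_m(z)$ of degree at most $m$, with $|p_m|=1$ on $|z|=1$ and $p_m(1)=e_0$, such that $p_m(e^{iw/m})\to f(w)$ locally uniformly.
\end{lemma}

\begin{lemma}\label{lem3}
Let $p(z)$ be a vector polynomial of degree at most $N$, with $|p|=1$ on $|z|=1$, $p(1)=e_0$ and $p(0)\ne0$. For every multi-order with maximum $N$, there is a matrix $C$ such that $D(\lambda;0,0)e_0=p(b)$.
\end{lemma}

Let $f\in\mathcal F$ have $\alpha(f)=0$ and $\beta(f)=\ell\in(0,1]$. Apply Lemma~\ref{lem2} to $f(w/\ell)$, with $m=\lfloor\ell N\rfloor$. Then $p_m(b)\to f(w)$. Write $p_m=z^jp$ with $p(0)\ne0$, and choose $C$ by Lemma~\ref{lem3}. Every subsequential limit $\Theta_0$ then has $\Theta_0e_0=e^{-icw}f$, where $c$ is a limit point of $j/N$. By step 3, the whole sequence $\Psi_N$ converges to $\Psi_f$.

If $\ell=0$, then $f=e_0$ and we take $p=e_0$. By shifting and scaling, $\Psi_f$ exists for all $f\in\mathcal F$.

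\medskip
5. \emph{Mass, energy and polarization of the limits.}

For $\psi\in H^1(\R;\C^n)$, define the mass and the energy by
\[
M(\psi)=\int|\psi|^2dX,\qquad E(\psi)=\int\big(|\psi_X|^2-|\psi|^4\big)dX .
\]
We call $\psi$ \emph{soliton-free} if the spectral problem
\begin{equation}\label{zs}
R_X=\big(\tfrac i2\Lambda\sigma+Q\big)R
\end{equation}
has no nonzero $L^2$ solution for any nonreal $\Lambda$.

Let $\Psi=\Psi_f$, let $F=e^{-i\theta}\Phi f$ as in (\ref{Fdef}), and fix $\tau$. The matrices $(e^{-i\theta}\Phi)^{\pm1}$ are bounded for $|w|\ge1$. So by (\ref{pw}), $F(\cdot;X,\tau)$ has the same $\alpha$ and $\beta$ as $f$.

Write $F=re_0+s$ with $s\in\C^n$. Expand $\rho=s/r=\sum_{k\ge1}\rho_kw^k$ and $\log r=\sum_{k\ge1}c_kw^k$. By compactness, each coefficient is bounded in $X$. Equation (\ref{flow}) gives
\begin{equation}\label{ric}
\rho_X=iw^{-1}\rho+\Psi+(\Psi^\dagger\rho)\rho,\qquad(\log r)_X=-\Psi^\dagger\rho,
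\end{equation}
and therefore
\begin{equation}\label{coef}
\rho_1=i\Psi,\qquad i\rho_{k+1}=\partial_X\rho_k-\sum_{j=1}^{k-1}(\Psi^\dagger\rho_j)\rho_{k-j},\qquad\partial_Xc_k=-\Psi^\dagger\rho_k .
\end{equation}

\emph{Mass.} By induction in (\ref{coef}), all $X$-derivatives of $\Psi$ are bounded. Since $\partial_Xc_1=-i|\Psi|^2$ and $c_1$ is bounded, $\Psi\in L^2$. Hence $\Psi$, its derivatives and all $\rho_k$ tend to zero as $|X|\to\infty$. Every limit point of $F$ then has $s=0$, so it has the form $e^{icw}e_0$. As $c_1$ has limits at $\pm\infty$, we obtain
\begin{equation}\label{ends}
F\to e^{i\gamma_\pm w}e_0\quad(X\to\pm\infty),\qquad\alpha(f)\le\gamma_+\le\gamma_-\le\beta(f),\qquad\gamma_--\gamma_+=M(\Psi).
\end{equation}
Next, (\ref{flow}) implies
\begin{equation}\label{mono}
\partial_X|F|^2=2\,|s|^2\,\im w/|w|^2=2\,|s|^2\im\Lambda .
\end{equation}
So $|F|\le e^{-\gamma_+\im w}$ for $\im w>0$, and $|F|\le e^{-\gamma_-\im w}$ for $\im w<0$. By (\ref{pw}), $\gamma_+=\alpha(f)$ and $\gamma_-=\beta(f)$. Thus $M(\Psi)=\ell(f)$.

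\emph{Energy.} By (\ref{ends}), $c_3\to0$ at both ends. By (\ref{coef}), $\partial_Xc_3=i\Psi^\dagger(\Psi_{XX}+|\Psi|^2\Psi)$. Integration by parts gives $\int_{-L}^L(|\Psi_X|^2-|\Psi|^4)\,dX\to0$ as $L\to\infty$. Hence $\Psi\in H^1$ and $E(\Psi)=0$.

\emph{Absence of solitons.} Suppose that $R\ne0$ is an $L^2$ solution of (\ref{zs}) with $\im\Lambda\neq0$. Then $R\in H^1$, so it is bounded. The vector $Z=e^{i\bar\Lambda X/2}F(\bar w;X,\tau)$ solves (\ref{zs}) at $\bar\Lambda$, so $Z^\dagger R$ is constant. The constant is zero, because $Z$ decays at one end. By (\ref{ends}), $PR=o(|R|)$ as $|X|\to\infty$. Then $\partial_X\log|R|^2\to\im\Lambda$ at both ends, and $R$ is unbounded. This is a contradiction.

\emph{Injectivity.} By (\ref{coef}), $\Psi_f$ determines $s/r$ at the origin. If $\Psi_{\tilde f}=\Psi_f$, it follows that $\tilde f=gf$ with $g=f^\#\tilde f$. Since $gg^\#=1$, we get $g=e^{icw}$.

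\emph{Polarization.} Let $v\in\C^n$ be a unit vector. If $v^\dagger\Psi\equiv0$, then (\ref{coef}) gives $v^\dagger f\equiv0$. Conversely, if $v^\dagger f\equiv0$, then the reflection $I-2vv^\dagger$ fixes $f$ and commutes with $P$. By Lemma~\ref{lem1} it fixes $\Psi$, so $v^\dagger\Psi\equiv0$. Since $f(0)=e_0$, the values of $f$ span exactly one more dimension than those of $\Psi$.

Steps 3--5 prove our first result.

\begin{theorem}\label{th1}
Fix a smooth seed $q[0]$, a point $\lambda_1$ in the upper half-plane, and for each $N$ a multi-order with maximum $N$.
\begin{enumerate}
\item[(a)] For any free parameters, the sequence $\Psi_N$ in (\ref{scale}) is precompact in $C^\infty_{\rm loc}(\R^2)$. Each limit point is $\Psi_f$ for some $f\in\mathcal F$ with $\ell(f)\le1$.
\item[(b)] Every such $\Psi_f$ is the limit of $\Psi_N$ for suitable free parameters.
\item[(c)] $\Psi_f=\Psi_{\tilde f}$ if and only if $\tilde f=e^{icw}f$ for some real $c$.
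\item[(d)] For every $f\in\mathcal F$ and $\tau\in\R$, the profile $\Psi_f(\cdot,\tau)$ lies in $H^1$, is soliton-free, and has $M=\ell(f)$ and $E=0$. The solution $\Psi_f$ has exactly $\dim\operatorname{span}f(\R)-1$ linearly independent components.
\end{enumerate}
\end{theorem}

The family of \cite{BB,BM22,BM24} corresponds, up to scaling, to $n=1$ and $\Theta_0=e^{iw\Pi}$ with a projector $\Pi$. These are the functions $f$ with two frequencies. Every polynomial $p$ of degree $m\geq1$ as in Lemma~\ref{lem3} gives a limit of mass one, with $f(w)=p(e^{iw/m})$. The full family is therefore infinite-dimensional, even for $n=1$.

\medskip
6. \emph{An intrinsic description of the limits.}

\begin{theorem}\label{th2}
If $\psi\in H^1(\R;\C^n)$ is soliton-free, then $E(\psi)\ge0$. Equality holds if and only if $\psi=\Psi_f(\cdot,0)$ for some $f\in\mathcal F$. Consequently, the initial profiles of the limits in Theorem~\ref{th1} are exactly the soliton-free $H^1$ functions with $E=0$ and $M\le1$.
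\end{theorem}

The inequality comes from a trace formula of a known type; compare \cite{KT,BLaM}. The main point is the case of equality.

\medskip
\noindent\emph{Proof.} For $\im\Lambda>0$, define a solution $F_+=re_0+s$ of (\ref{flow}) by
\[
s(X)=-\int_X^\infty e^{i\Lambda(Y-X)}\psi(Y)r(Y)\,dY,\qquad r(X)=1+\int_X^\infty\psi^\dagger s\,dY .
\]
Eliminating $s$ gives a Volterra equation for $r$. Its kernel is dominated by
\[
|\psi(Y)|\int_{-\infty}^Ye^{-(Y-Y')\im\Lambda}|\psi(Y')|\,dY',
\]
whose integral over $Y$ is at most $M/\im\Lambda$. So $F_+$ is analytic in $\Lambda$, with $|r-1|\le e^{M/\im\Lambda}-1$ and $s\in H^1$. It tends to $e_0$ as $X\to+\infty$. As $X\to-\infty$ it tends to $\mathfrak a(\Lambda)e_0$, where $\mathfrak a$ is analytic.

In the same way, for $\im\Lambda<0$ there is a solution $F_-$ that tends to $e_0$ as $X\to-\infty$. By (\ref{mono}), and since the pairing below does not depend on $X$,
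\begin{equation}\label{jost}
|\mathfrak a(\Lambda)|\le|F_+(\Lambda)|\le1,\qquad|F_-(\bar\Lambda)|\le1,\qquad F_-(\bar\Lambda)^\dagger F_+(\Lambda)=\mathfrak a(\Lambda).
\end{equation}

Suppose that $\mathfrak a(\Lambda)=0$. Then $|F_+|^2=2\im\Lambda\int_{-\infty}^X|s|^2$ and $r=-\int_{-\infty}^X\psi^\dagger s$. The Cauchy--Schwarz inequality gives $r=o(|F_+|)$ as $X\to-\infty$, so $\partial_X\log|F_+|^2\to2\im\Lambda$ there. Hence $e^{i\Lambda X/2}F_+$ is an $L^2$ solution of (\ref{zs}), which is excluded.

Thus $-\log|\mathfrak a|$ is a nonnegative harmonic function, and it tends to zero along the imaginary axis. By Herglotz's theorem, there is a measure $\mu\geq0$ with
\begin{equation}\label{herg}
-\log|\mathfrak a(\Lambda)|=\int_\R\frac{\im\Lambda}{|k-\Lambda|^2}\,d\mu(k).
\end{equation}

Take $\Lambda=iy$ with $y$ large, and put $K=(y-\partial_X)^{-1}$. The function $\rho=s/r$ is $O(1/y)$ in $L^2\cap L^\infty$. By (\ref{ric}),
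\[
\rho=-K\big(\psi+(\psi^\dagger\rho)\rho\big),\qquad
-\log\mathfrak a=-\int\psi^\dagger\rho\,dX=\langle\psi,K\psi\rangle+\langle K^*\psi,(\psi^\dagger\rho)\rho\rangle .
\]
The operators $yK$ and $yK^*$ tend strongly to the identity on $L^4$, and so $y\rho\to-\psi$ in $L^4$. The last term above is therefore $y^{-3}\int|\psi|^4+o(y^{-3})$. By Plancherel's theorem, $\operatorname{Re}\langle\psi,K\psi\rangle=M/y-y^{-3}\int|\psi_X|^2+o(y^{-3})$. Hence
\[
\int\frac{y^2}{k^2+y^2}\,d\mu(k)=M-\frac E{y^2}+o(y^{-2}).
\]
Monotone convergence gives first $\mu(\R)=M$, and then $\int k^2d\mu=E$. In particular $E\ge0$.

If $E=0$, then $\mu=M\delta_0$, and (\ref{herg}) gives $\mathfrak a=e^{iMw}$. For fixed $X$, set $F=F_+$ for $\im w>0$ and $F=e^{iMw}F_-$ for $\im w<0$. Then $|F|\le\max(1,e^{-M\im w})$. By (\ref{jost}),
\[
\big|F_+(\Lambda)-e^{iMw}F_-(\bar\Lambda)\big|^2\le1-e^{-2M\im w},\qquad\im w>0 .
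\]
So $F(w)-F(\bar w)\to0$ uniformly as $\im w\downarrow0$. It follows that $\bar\partial F=0$ in the sense of distributions on all of $\C$, and $F$ extends to an entire function.

The first inequalities in (\ref{jost}) give $|F|=1$ on $\R$. Letting $\Lambda=iy\to i\infty$ gives $F(0)=e_0$. Thus $F\in\mathcal F$, with spectrum in $[0,M]$. By Vitali's theorem, $F$ is continuous in $X$ and satisfies (\ref{flow}) for all $w\ne0$. Lemma~\ref{lem1} now shows that $\psi=\Psi_f(\cdot,0)$ with $f=F(\cdot;0)$. The remaining assertions follow from Theorem~\ref{th1}. \hfill$\square$

\section{Rogue wave solutions}

The seed in \cite{MKB} is $ae^{i|a|^2t}$ with $a\in\R^2$, and the eigenfunction used there stays in the plane spanned by $e_0$ and $a$. The resulting solutions are scalar solutions times $a/|a|$, so their limits belong to the case $n=1$. By Theorem~\ref{th1}(b), the same recursion on the same seed reaches every vector limit once a general eigenfunction is allowed.

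To reach these limits by rational rogue waves, we use the background of \cite{ZLY,ZLYK}. Let $d=n+1$, $\vartheta_j=\pi j/d$, $\lambda_1=id$ and
\begin{equation}\label{seed}
q_j[0]=a_je^{i\phi_j},\qquad a_j=\csc\vartheta_j,\qquad k_j=\cot\vartheta_j,\qquad\phi_j=k_jx+\big(|a|^2-\tfrac12k_j^2\big)t,
\end{equation}
for $j=1,\dots,n$. The gauge matrix $\Delta=\operatorname{diag}(1,e^{i\phi_1},\dots,e^{i\phi_n})$ turns $U$ and $V$ into constant commuting matrices. The Lax pair has the solutions
\begin{equation}\label{eig}
e^{i\varphi}\Delta\Big(e_0-i\sum_{j}\frac{a_je_j}{\chi+k_j}\Big),\qquad\varphi=\chi x+\big(\tfrac12\chi^2-|a|^2\big)t,\qquad\lambda=\chi-\sum_j\frac{a_j^2}{\chi+k_j}.
\end{equation}

Put $\chi=-\cot\vartheta$ and $\zeta=e^{2i\vartheta}$. The identity $d\cot(d\vartheta)=\sum_{j=0}^n\cot(\vartheta-\vartheta_j)$ gives $\lambda=-d\cot(d\vartheta)$, that is, $b=\zeta^d$. All $d$ values of $\chi$ thus merge at $\lambda_1$. The Taylor coefficients of $\Delta^{-1}\Phi_0$ at $\lambda_1$ are therefore polynomials in $(x,t)$ times one common scalar exponential. By (\ref{rec}), each $q_j[N]e^{-i\phi_j}$ is a smooth rational function for all $\mathbf N$ and $C$. So every limit in Theorem~\ref{th1} is a limit of rational solutions.

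We now choose $C$ explicitly. The vectors
\[
u_p=d^{-1/2}\Big(e_0-i\sum_{j=1}^ne^{-i(2p+1)\vartheta_j}e_j\Big),\qquad p=0,\dots,n,
\]
are orthonormal. For $\nu\in\R^d$, put
\begin{equation}\label{fnu}
A_\nu=\sum_p\nu_pu_pu_p^\dagger,\qquad f_\nu(w)=e^{iwA_\nu}e_0=d^{-1/2}\sum_pe^{i\nu_pw}u_p .
\end{equation}
Take $C=(u_0,\dots,u_n)$. By (U), $D(\lambda;0,0)=\sum_pb^{N_p}u_pu_p^\dagger$. If $N_p/N\to\nu_p$, step 3 gives (\ref{fact}) with $\Theta_0=e^{iwA_\nu}$, and $\Psi_N\to\Psi_{f_\nu}$. By shifting and scaling, (\ref{fact}) with this $\Theta_0$ is solvable for every $\nu\in\R^d$.

\medskip
1. \emph{The rate of convergence.}

For $n=1$, Bilman and Miller \cite{BMfar} observed that the background acts as a fractional Darboux step. The same is true here. Put $A^0=\sum_p(p/d)u_pu_p^\dagger$. For $|\lambda|>d$, let $\zeta_j=e^{2i\vartheta_j}b^{1/d}$, $j=0,\dots,n$, using the branch with $b^{1/d}\to1$ at infinity.

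Summing a geometric series shows that the vector in parentheses in (\ref{eig}) is proportional to $\sum_p\zeta^pu_p$. At $\zeta=\zeta_j$, this is a multiple of $b^{A^0}e_j$. Hence, with $\theta=\lambda x+\lambda^2t/2$,
\[
\Phi_0=\Theta^{\rm bg}e^{i\theta P}b^{-A^0},\qquad\Theta^{\rm bg}=\Delta\,b^{A^0}\operatorname{diag}\big(e^{i\varphi(\zeta_j)}\big)e^{-i\theta P}.
\]
As $\lambda\to\infty$, we have $\chi(\zeta_0)=\lambda+|a|^2/\lambda+O(\lambda^{-2})$, and $\chi(\zeta_j)\to-k_j$ for $j\ge1$. So $\varphi(\zeta_0)-\theta\to0$ and $\varphi(\zeta_j)\to-\phi_j$. Thus $\Theta^{\rm bg}$ is analytic and invertible for $|\lambda|>d$, and it tends to $I$.

Now (\ref{phiN}) becomes
\begin{equation}\label{exact}
D\,\Theta^{\rm bg}e^{i\theta P}=\Phi_N\,b^{NA_\nu},\qquad\nu_p=\frac{N_p+p/d}{N}.
\end{equation}
In the variables (\ref{scale}), this is a canonical factorization of $e^{i\theta P}b^{-NA_\nu}$. As in Lemma~\ref{lem1}, $\Psi_N=-iJ\,\partial_w(D\Theta^{\rm bg})|_{w=0}\,e_0$. Moreover,
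\[
N\log b=2iN\arctan(w/2N)=iw+O(N^{-2})
\]
near $|w|=1$. The matrices $e^{i\theta P}e^{-iwA_\nu}$, with $\nu\in[0,2]^d$ and $(X,\tau)$ in a compact set, form a compact subset of the open set in (B). The factors are Lipschitz near this subset. Hence $\Psi_N-\Psi_{f_\nu}=O(N^{-2})$, with $\nu$ as in (\ref{exact}).

\medskip
2. \emph{The mass matrix.}

Relabel the pairs $(\nu_p,u_p)$ so that $\nu_0\le\dots\le\nu_n$. Let $\Theta=I+iwA+O(w^2)$ solve (\ref{fact}) with $\Theta_0=e^{iwA_\nu}$, and fix $\tau$. The matrix $A$ is Hermitian, and $JAe_0=\Psi$. The equation $\Theta_X=U\Theta-i\Lambda\Theta P$ then gives
\begin{equation}\label{massd}
\partial_X(JAJ)=\Psi\Psi^\dagger .
\end{equation}
Let $\Theta_\pm=I+iwA_\pm+\cdots$ be limit points of $\Theta$ as $X\to\pm\infty$. By step 5 of Section 2, their first columns are $e^{i\nu_0w}e_0$ and $e^{i\nu_nw}e_0$, respectively. By unitarity they are block diagonal. Since $\det\Phi=e^{i\theta}$, we have $\det\Theta=\det\Theta_0$. The lower block of $\Theta_+$ therefore has determinant $e^{iw(\nu_1+\dots+\nu_n)}$.

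Choose an orthonormal basis $v_1,\dots,v_n$ of $e_0^\perp$ with $v_p\in\operatorname{span}(u_0,\dots,u_p)$. Since $\Theta v_p=\Phi\Theta_0v_p$, we have $\beta(\Theta v_p)\le\nu_p$ for all $X$. For $\im w<0$, the $n$ vectors $e^{-i\nu_pw}\Theta_+v_p$ thus have norm at most one, while their determinant has modulus one. By Hadamard's inequality each has norm one throughout this half-plane, so each is constant. Hence
\[
JA_+J=\sum_{p=1}^n\nu_pv_pv_p^\dagger .
\]
The same argument in the upper half-plane gives $JA_-J=\sum_{p=0}^{n-1}\nu_pv'_pv_p'^\dagger$. Here $v'_0,\dots,v'_{n-1}$ is an orthonormal basis of $e_0^\perp$ with $v'_p\in\operatorname{span}(u_p,\dots,u_n)$.

Subtract these two formulas and sum by parts. The coefficient of $\nu_p-\nu_{p-1}$ is the projector onto the orthogonal complement in $e_0^\perp$ of
\[
\big(\operatorname{span}(u_0,\dots,u_{p-1})\cap e_0^\perp\big)\oplus\big(\operatorname{span}(u_p,\dots,u_n)\cap e_0^\perp\big).
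\]
Since $e_0=d^{-1/2}\sum_pu_p$, this complement is the line through $J(u_p+\dots+u_n)$. Together with (\ref{massd}) and Theorem~\ref{th1}(d), this proves the following result.

\begin{theorem}\label{th3}
For the seed (\ref{seed}), $\lambda_1=id$ and $C=(u_0,\dots,u_n)$, the rational solutions $q[N]$ satisfy
\[
\Psi_N=\Psi_{f_\nu}+O(N^{-2}),\qquad\nu_p=(N_p+p/d)/N,
\]
uniformly in the multi-order and locally uniformly in $(X,\tau)$.

For any $\nu\in\R^d$, the number of linearly independent components of $\Psi_{f_\nu}$ is the number of distinct $\nu_p$ minus one. If the pairs $(\nu_p,u_p)$ are ordered so that $\nu_0\le\dots\le\nu_n$, then for every $\tau$
\begin{equation}\label{mass}
\int_\R\Psi_{f_\nu}\Psi_{f_\nu}^\dagger\,dX=\sum_{p=1}^n(\nu_p-\nu_{p-1})\,\xi_p\xi_p^\dagger,\qquad\xi_p=\frac{J(u_p+\dots+u_n)}{|J(u_p+\dots+u_n)|}.
\end{equation}
\end{theorem}

For the two-component system, take the multi-order $(0,\lfloor cN\rfloor,N)$ with $0\le c\le1$. The limit has $\nu=(0,c,1)$, and $|\Psi(0,0)|^2=|JA_\nu e_0|^2=\frac29(1-c+c^2)$. Since $\xi_1^\dagger\xi_2=1/2$, the eigenvalues of (\ref{mass}) are
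\[
\tfrac12\Big(1\pm\sqrt{1-3c(1-c)}\Big).
\]
For $c=0$ or $c=1$, the limit is a scalar solution with a constant polarization. For $0<c<1$, no constant change of polarization basis removes a component. At $c=1/2$, each component carries at least a quarter of the mass in every orthonormal basis.

\section{Conclusion}

We followed the generalized DT of the Manakov system to infinite order, with no restriction on its free parameters. In the limit, the parameters reduce to one band-limited unit vector function $f$, determined up to a factor $e^{icw}$. The bandwidth of $f$ is the mass of the limit, and the span of $f$ fixes the number of independent components. The same solutions can be described without any DT: their profiles are the soliton-free data at which the energy takes its least value, zero.

The previously known rogue waves of infinite order correspond to functions with two frequencies. Rational rogue waves whose multi-order has three or more distinct limiting ratios lead to new vector solutions, with the mass matrix (\ref{mass}).

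Our convergence results are local in the rescaled variables. We have not treated the far field $x,t\sim N$, nor the long-time behavior of a general $\Psi_f$.

\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem2}.}
The vectors $v$ for which $v^\dagger f$ vanishes or has $\alpha(v^\dagger f)>0$ form a proper subspace. The same holds for the condition $\beta(v^\dagger f)<1$. We may therefore choose orthonormal coordinates in which $f=(g,h)$, where the scalar component $g$ has $\alpha(g)=0$ and $\beta(g)=1$.

We approximate $h$ by Lewitan's periodization. Let $S(u)=\big(\sin(u/2)/(u/2)\big)^2$, so that $\sum_{k\in\mathbb Z}S(u+2\pi k)=1$. For real $w$, define
\[
h_m(e^{iw/m})=\sum_{k\in\mathbb Z}h(w+2\pi mk)\,S(w/m+2\pi k).
\]
The Fourier transform of $h(w)S(w/m)$ is continuous and vanishes outside $(-1/m,1+1/m)$. So $h_m$ is a polynomial of degree at most $m$. It satisfies $|h_m|\le1$ on the unit circle, and $h_m(e^{iw/m})\to h(w)$ for real $w$. By (\ref{pw}) and Vitali's theorem, the convergence is locally uniform in $\C$.

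By the Fej\'er--Riesz theorem, there are polynomials $g_m$ of degree at most $m$ with $|g_m|^2=1-|h_m|^2$ on the circle. Fix any infinite set of indices $m$. Let $\mathcal E$ be the set of subsequential limits of $g_m(e^{iw/m})$ along this set, over all such choices of $g_m$. Then $\mathcal E$ is nonempty, compact and invariant under unimodular constants. Each $\tilde g\in\mathcal E$ has spectrum in $[0,1]$ and satisfies $\tilde g\tilde g^\#=gg^\#$. Thus $\tilde g$ and $g$ have the same zeros up to reflection in $\R$.

Let $w_0$ be a nonreal zero of $\tilde g$. By Hurwitz's theorem, $g_m$ has a zero $z_m=e^{iw_m/m}$ with $w_m\to w_0$. Multiplying $g_m$ by $(1-\bar z_mz)/(z-z_m)$ gives another admissible polynomial. It multiplies the limit by $-(w-\bar w_0)/(w-w_0)$. So $\mathcal E$ is closed under the reflection of a zero.

For each $L$, the set $\mathcal E$ therefore contains a function with the same zeros as $g$ in $|w|<L$. By compactness and Hurwitz's theorem, it contains a function $\tilde g$ with the same zeros as $g$ in $\C$. Hadamard's theorem gives $\tilde g=e^{i(cw+c')}g$ with $c,c'$ real. The spectrum of $g$ contains $0$ and $1$, so $c=0$. Hence $g\in\mathcal E$.

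Since the set of indices was arbitrary, the $g_m$ can be chosen to converge to $g$ along the full sequence. Put $p_m=(g_m,h_m)$. Then $p_m(1)\to f(0)=e_0$, and multiplication by constant unitary matrices tending to $I$ achieves $p_m(1)=e_0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem3}.}
Use $z=b$ as the variable, so that $p^\#(z)=p(1/\bar z)^\dagger$ and $p^\#p=1$. Permute the indices of $\mathbf N$ so that $N_0=0$ and $N_n=N$.

The row $\omega=z^{\deg p}p^\#$ is a polynomial with $\omega(0)\ne0$. The kernel of $\omega(0)$ has dimension $n$, so it contains $n-1$ vectors that are linearly independent together with $p(0)$. Extend them to vectors $g_1,\dots,g_{n-1}$, analytic at $z=0$, with $\omega g_j\equiv0$. Choose a constant vector $g_n$ such that $W=(p,g_1,\dots,g_n)$ is invertible at $z=0$.

Run the recursion (\ref{rec}) at $x=t=0$ with $(W^T)^{-1}$ in place of $C$. It produces a matrix $D_1$ such that $Y=D_1(W^T)^{-1}z^{-\mathbf N}$ is analytic and invertible at $0$. Put
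\[
D=D_1^T=Wz^{\mathbf N}Y^T,\qquad C=(Y^T)^{-1}.
\]
Then $DCz^{-\mathbf N}=W$. By (U), $D$ is the Darboux matrix at the origin for this $C$.

Consider the Laurent polynomial $v=D^{-1}p$. Both
\[
v=Cz^{-\mathbf N}W^{-1}p=Ce_0\qquad\text{and}\qquad v^\#=p^\#D=\big(1,0,\dots,0,z^Np^\#g_n\big)Y^T
\]
are analytic at $0$. So $v$ is constant, and its value at $z=1$ is $e_0$. Thus $De_0=p$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Per} D. H. Peregrine, J. Austral. Math. Soc. Ser. B \textbf{25}, 16 (1983).
\bibitem{AAS} N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, Phys. Rev. E \textbf{80}, 026601 (2009).
\bibitem{GLL} B. Guo, L. Ling and Q. P. Liu, Phys. Rev. E \textbf{85}, 026607 (2012).
\bibitem{MKB} S. P. Mukam, V. K. Kuetche and T. B. Bouetou, \emph{Generalized Darboux transformation and higher-order rogue wave solutions to the Manakov system}, arXiv:1605.06132.
\bibitem{BDCW} F. Baronio, A. Degasperis, M. Conforti and S. Wabnitz, Phys. Rev. Lett. \textbf{109}, 044102 (2012).
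\bibitem{LGZ} L. Ling, B. Guo and L.-C. Zhao, Phys. Rev. E \textbf{89}, 041201(R) (2014).
\bibitem{ZLY} G. Zhang, L. Ling and Z. Yan, \emph{Higher-order vector Peregrine solitons and asymptotic estimates for the multi-component nonlinear Schr\"odinger equations}, arXiv:2012.15603.
\bibitem{ZHFW} G. Zhang, P. Huang, B.-F. Feng and C. Wu, \emph{Rogue waves and their patterns in the vector nonlinear Schr\"odinger equation}, arXiv:2211.05603.
\bibitem{YY} B. Yang and J. Yang, Stud. Appl. Math. \textbf{151}, 60 (2023).
\bibitem{BLM} D. Bilman, L. Ling and P. D. Miller, Duke Math. J. \textbf{169}, 671 (2020).
\bibitem{Sul} B. I. Suleimanov, JETP Lett. \textbf{106}, 400 (2017).
\bibitem{BB} D. Bilman and R. Buckingham, J. Nonlinear Sci. \textbf{29}, 2185 (2019).
\bibitem{BM24} D. Bilman and P. D. Miller, \emph{General rogue waves of infinite order: exact properties, asymptotic behavior, and effective numerical computation}, arXiv:2408.05390.
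\bibitem{BM22} D. Bilman and P. D. Miller, \emph{Broader universality of rogue waves of infinite order}, arXiv:2112.15140.
\bibitem{GMM} A. Gkogkou, G. Mazzuca and K. D. T-R McLaughlin, \emph{Painlev\'e universality classes for the maximal amplitude solution of the focusing nonlinear Schr\"odinger equation with randomness}, arXiv:2602.05101.
\bibitem{BLaM} D. Bilman, T. Laurens and P. D. Miller, \emph{Spectral characterization of rogue waves of infinite order}, arXiv:2612.35928.
\bibitem{LZ} L. Ling and X. Zhang, \emph{Large and infinite order solitons of the coupled nonlinear Schr\"odinger equation}, arXiv:2103.15373.
\bibitem{TU} C.-L. Terng and K. Uhlenbeck, Comm. Pure Appl. Math. \textbf{53}, 1 (2000).
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, 1954); L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec.~7.3.
\bibitem{CG} K. Clancey and I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators} (Birkh\"auser, 1981).
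\bibitem{KT} H. Koch and D. Tataru, Duke Math. J. \textbf{167}, 3207 (2018).
\bibitem{ZLYK} G. Zhang, L. Ling, Z. Yan and V. V. Konotop, \emph{Parity-time-symmetric vector rational rogue wave solutions in any $n$-component nonlinear Schr\"odinger models}, arXiv:2012.15538.
\bibitem{BMfar} D. Bilman and P. D. Miller, \emph{Extreme Superposition: High-Order Fundamental Rogue Waves in the Far-Field Regime}, Mem. Amer. Math. Soc. (2024).
\end{thebibliography}

\end{document}
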